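# The Standard Lower Bound for Two-Machine Routing Open Shop Has Gap Exactly 4/3

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the routing open shop problem, in which machines travel through a network to process jobs located at its nodes, with the objective of minimizing the makespan. The usual benchmark for this problem is the *standard lower bound* $\bar R$. For two machines, prior work has shown that the optimum is at most $\frac65\bar R$ on networks with at most three nodes and on trees, and at most $\frac43\bar R$ on arbitrary undirected networks. The exact constant for arbitrary networks was left open. We show that it is $4/3$. The ratio is attained on an eight-node cycle with one chord, even if preemption is allowed, and the $6/5$ bound already fails on a four-node cycle. We also extend the $4/3$ upper bound to directed networks. For these we determine the exact gap for every share of travel time: if the shortest tour has length $\theta\bar R$, the worst-case ratio is $1+\min\{\theta,1/3,1-\theta\}$.

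## 1 Introduction

We consider the problem of scheduling jobs that cannot be moved. Each job sits at a node of a network and needs one operation from each machine, in any order. The machines start at a depot, travel to the jobs, and return. The objective is the *makespan*, the time at which the last machine is back. This is the *routing open shop* problem of Averbakh, Berman and Chernykh [1, 2]. It contains both the open shop problem and the metric traveling salesman problem.

There are two evident limits on the makespan. Every machine must do all of its work and travel a full tour. Every job must be reached, processed and left. The larger of the two resulting quantities is the standard lower bound $\bar R$.

Without travel, the classical theorem of Gonzalez and Sahni [8] says that two machines can always attain $\bar R$. With travel they cannot, and the size of the gap is known as the *optima localization* problem. This paper addresses its basic case:

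> How far can the optimal makespan of a two-machine routing open shop be from the standard lower bound?

Averbakh, Berman and Chernykh [1] proved that the answer on two-node networks is exactly $6/5$. The same constant was later obtained for three nodes [6] and for trees [12]. For arbitrary undirected networks, Chernykh, Kononov and Sevastyanov [4] proved an upper bound of $4/3$. To our knowledge, no undirected instance with a ratio above $6/5$ has been given, and it has remained open whether $6/5$ holds on every network (see [3]). We show that it does not, and that $4/3$ is the correct constant.

### 1.1 Our Results

Table 1 compares our results with earlier ones.

| Network | Upper Bound | Lower Bound |
|---|---|---|
| Undirected, at most three nodes | $6/5$ [1, 6] | $6/5$ [1] |
| Undirected trees | $6/5$ [12] | $6/5$ [1] |
| Undirected, arbitrary | $4/3$ [4] | **$4/3$** (Theorem 1) |
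| Directed, arbitrary | **$4/3$** (Theorem 3) | **$4/3$** (Theorem 1) |
| Directed, shortest tour $\theta\bar R$ | **$1+\min\{\theta,\frac13,1-\theta\}$** (Theorem 3) | matching (Theorem 4) |

*Table 1: The worst-case ratio $\mathrm{OPT}/\bar R$ for two machines.*

Our main result is the following lower bound, which we state for any number of machines.

**Theorem 1.** *For every $m\ge2$ there is an $m$-machine instance on an undirected cycle with one chord such that $\mathrm{OPT}\ge\frac{3m-2}{2m-1}\bar R$. For $m=2$, the network has eight nodes and $\mathrm{OPT}\ge\frac43\bar R$.*

The $6/5$ bound does not even extend from three nodes to four.

**Theorem 2.** *There is a two-machine instance with three jobs on an undirected four-node cycle such that $\mathrm{OPT}\ge\frac54\bar R$.*

We next show that the ratio is never above $4/3$, even when travel times depend on the direction. Let $T$ be the length of a shortest tour.

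**Theorem 3.** *Every two-machine instance on a directed or undirected network satisfies*
$$\mathrm{OPT}\le\bar R+\min\{T,\ \bar R/3,\ \bar R-T\}.$$
*Given a shortest tour, a schedule meeting this bound can be computed in linear time.*

On directed networks this bound is tight over its whole range.

**Theorem 4.** *For every $\theta\in(0,1)$ there is a two-machine instance on a four-node directed network with $\bar R=1$, $T=\theta$ and $\mathrm{OPT}\ge1+\min\{\theta,1/3,1-\theta\}$.*

All three lower bounds hold even when preemption is allowed. They also use only *proportionate* jobs, whose operations all have the same length. The upper bound uses no preemption. Hence the two-machine gap on arbitrary networks is exactly $4/3$ whether the network is directed or undirected, with or without preemption, and for general or proportionate jobs.

### 1.2 Our Techniques

The lower bound exploits a mismatch between the two terms of $\bar R$. The job term charges a job for its *shortest* round trip from the depot, but a machine on a short tour need not be able to use that round trip.

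We place one long job opposite the depot on a cycle and join the two by a chord. The chord keeps the job term small. If both machines stay on the cycle, neither can reach the long job early or leave it late, so one of them loses the length of a full operation. If a machine uses the chord, a parity argument shows that its route becomes longer by the same amount.

For the upper bound on undirected networks, one can send the machines around the tour in opposite directions. This is not available on directed networks, so we use three schedules in which both machines follow the tour in the same direction.

- In the *convoy* schedule one machine follows the other. We bound the sum of the delays for the two choices of leader and take the better one.
- The *rotation* schedule shifts the job order cyclically. It pays for a second lap and otherwise avoids delay.
- In the *detour* schedule one machine serves the longest job first and the other serves it last.

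The last two arrangements adapt known ideas. Serving one job first on one machine and last on the other goes back to Gonzalez and Sahni [8]. Choosing that job by a cyclic shift appears in work of Soper [15] and of Khramova and Chernykh [10]. The convoy delay is the usual two-machine flow shop expression [9]. Our proofs do not depend on any of the cited results.

### 1.3 Related Works

**Optima Localization.** For open shop without travel, the gap is $1$ for two machines [8] and $4/3$ for three [14]. Several variants with travel have been studied on restricted networks. These include machine-dependent travel times [7] and proportionate jobs, for which the gap on trees is $7/6$ [5]. With preemption, two machines always attain $\bar R$ on a two-node network [13]. Theorem 1 shows that neither proportionate jobs nor preemption reduce the gap on arbitrary networks.

**Approximation Algorithms.** The problem is NP-hard already for two machines and two nodes [2]. Approximation algorithms for general networks appear in [2, 4, 11]. The closest to our work is the $4/3$-approximation of [4] for two machines on undirected networks with a known shortest tour. By Theorem 1, no algorithm has a better guarantee relative to $\bar R$.

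## 2 Preliminaries

### 2.1 Routing Open Shop

A *network* is a connected undirected graph or a strongly connected directed graph, with nonnegative edge lengths and a depot $o$. We write $\delta(u,v)$ for the shortest-path distance from $u$ to $v$.

There are $m$ machines and $n$ jobs. Job $j$ is located at a node $v_j$ and has one operation of nonnegative length for each machine. A machine must visit $v_j$ even if its operation there has length zero.

**Definition 2.1 (Schedules).** A *schedule* gives each machine an order of its operations and their start times, subject to the following conditions.

- The operations of a job do not overlap.
- Each machine starts at $o$ at time $0$, performs one operation at a time, and returns to $o$.
- A machine needs time at least $\delta(u,v)$ to move from $u$ to $v$.

The *makespan* is the latest return time, and $\mathrm{OPT}$ is the minimum makespan. In a *preemptive* schedule, an operation may be split into finitely many pieces.

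The *route* of a machine is the closed walk obtained by joining the depot, the locations of its consecutive operations (or pieces), and the depot again by shortest paths. A machine's return time is at least the length of its route plus its total processing time.

### 2.2 The Standard Lower Bound

We use the following notation.

- $\ell$ is the largest total processing time of a machine.
- $T$ is the length of a shortest *tour*, that is, a closed walk through $o$ and all job locations.
- $d_j$ is the total length of the operations of job $j$, and $d=\max_j d_j$.
- $r_j=\delta(o,v_j)+\delta(v_j,o)$ is the length of the round trip to job $j$.

**Definition 2.2 (Standard lower bound).**
$$\bar R=\max\Big\{\ell+T,\ \max_j\,(d_j+r_j)\Big\}.$$

Every schedule, preemptive or not, has makespan at least $\bar R$.

## 3 Lower Bounds for Undirected Networks

For an even integer $L\ge4$, let $G_L$ consist of two internally disjoint paths from $o$ to a node $z$, each with $L$ unit edges, together with an edge $oz$ of length $L/2$. We call the two paths the *sides* and the extra edge the *chord*. The network $G_4$ is shown below.

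```
      • ---- • ---- •
     /               \
    o ------ 2 ------ z        (unlabeled edges have length 1)
     \               /
      • ---- • ---- •
```

**Lemma 3.1.** *Every closed walk through all nodes of $G_L$ has length at least $2L$. If it uses the chord, it has length at least $3L$.*

*Proof.* Count how many times the walk traverses each edge. At every node, the counts of the incident edges have an even sum. The inner nodes of a side have degree two, so all edges of a side have counts of the same parity. Call the side *odd* or *even* accordingly.

An odd side contributes at least $L$ to the length. On an even side at most one edge is unused, since the nodes between two unused edges could not be reached. An even side therefore contributes at least $2(L-1)\ge L$. This proves the first claim.

If the chord is used at least twice, the length is at least $2L+2\cdot L/2=3L$. If it is used exactly once, parity at $o$ implies that one side is even and the other is odd. The length is then at least
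$$L+2(L-1)+L/2\ \ge\ 3L,$$
where we used $L\ge4$. ∎

**Theorem 1 (restated).** *For every $m\ge2$ there is an $m$-machine instance on an undirected cycle with one chord such that $\mathrm{OPT}\ge\frac{3m-2}{2m-1}\bar R$. For $m=2$, the network has eight nodes and $\mathrm{OPT}\ge\frac43\bar R$.*

*Proof.* Take $G_L$ with $L=4(m-1)$. At $z$, place one job whose $m$ operations have length $4$. At every inner node of the two sides, place one job whose operations have length $0$.

We first compute $\bar R$. The cycle formed by the two sides has length $2L$, so $T=2L$ by Lemma 3.1. Since $\ell=4$, we get $\ell+T=8m-4$. The job at $z$ has
$$d_j+r_j=4m+L=8m-4.$$
Every other job has $d_j+r_j=r_j\le T$. Hence $\bar R=8m-4$.

Now consider any schedule, possibly preemptive. Every route visits all nodes. We distinguish two cases.

Suppose that some route uses the chord. By Lemma 3.1, that machine travels at least $3L$. It also works for $4$ time units, so it returns no earlier than $3L+4=12m-8$.

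Suppose instead that no route uses the chord. Then no machine reaches $z$ before time $L$. The operations at $z$ do not overlap, so the last of them ends no earlier than $L+4m$. The machine that performs it needs at least $L$ more time units to reach the depot. The makespan is therefore at least $2L+4m=12m-8$.

In both cases the makespan is at least $12m-8=\frac{3m-2}{2m-1}\bar R$. For $m=2$ we have $L=4$, $\bar R=12$ and $\mathrm{OPT}\ge16$. ∎

**Remark 3.2.** Operations of length zero are not essential. Raising them to $\epsilon>0$ cannot decrease $\mathrm{OPT}$, and it increases $\bar R$ by $O(\epsilon)$ for fixed $m$. The ratio of Theorem 1 is thus approached by instances with positive processing times.

A smaller instance already exceeds $6/5$.

**Theorem 2 (restated).** *There is a two-machine instance with three jobs on an undirected four-node cycle such that $\mathrm{OPT}\ge\frac54\bar R$.*

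*Proof.* Take the cycle $o,u,z,v$ with unit edges. The jobs at $u$ and $v$ have two operations of length $1$, and the job at $z$ has two operations of length $2$. Then $\ell=T=4$. The values $d_j+r_j$ are $4$, $4$ and $8$, so $\bar R=8$.

Consider any schedule, possibly preemptive. Every route has even length, and that length is at least $4$. If some route has length at least $6$, the makespan is at least $10$.

Otherwise both machines go once around the cycle. Each of them then completes one unit operation before visiting $z$ and performs the other afterwards. Work at $z$ starts no earlier than time $3$ and ends no earlier than time $7$. The last machine to leave $z$ needs $3$ more time units, so the makespan is again at least $10$. ∎

## 4 Directed Networks

In this section there are two machines, $A$ and $B$. Job $j$ has operation lengths $a_j$ and $b_j$.

### 4.1 Three Schedules

Fix a shortest tour and number the jobs in the order in which it first reaches them. Let $t_j$ be the distance along the tour from $o$ to job $j$. Put
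$$A_j=\sum_{i\le j}a_i,\qquad B_j=\sum_{i\le j}b_i,\qquad A_0=B_0=0.$$
We name the machines so that $\ell=A_n\ge B_n$.

A machine *makes a lap* if it follows the tour from $o$ back to $o$ and processes a specified set of jobs as it reaches them. It does not wait unless we say so. Define
$$p=\max_j\,(B_j-A_{j-1}),\qquad q=\max_j\,(A_j-B_{j-1}).$$
Taking $j=1$ shows that $p,q\ge0$. Clearly $p,q\le\ell$.

**Lemma 4.1 (Convoy).** *There is a schedule with makespan at most $\ell+T+\min\{\ell,\ \tfrac12\max\{\ell,d\}\}$.*

*Proof.* Each machine makes one lap and processes all jobs. Let $B$ leave at time $0$ and $A$ at time $p$. Machine $B$ finishes job $j$ at time $t_j+B_j$, and machine $A$ starts it at time $p+t_j+A_{j-1}$. By the definition of $p$, the first time is at most the second. This gives a schedule with makespan at most $\ell+T+p$. Letting $A$ lead instead gives makespan at most $\ell+T+q$.

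Since $p,q\le\ell$, it remains to show that $p+q\le\max\{\ell,d\}$. Let $j$ attain the maximum in $p$, and let $i$ attain the maximum in $q$. If $i=j$, then $p+q=a_j+b_j\le d$. If $i<j$, then
$$p+q=(B_j-B_{i-1})-(A_{j-1}-A_i)\le B_n\le\ell.$$
If $j<i$, the same computation with the machines exchanged gives $p+q\le A_n=\ell$. ∎

**Lemma 4.2 (Rotation).** *There is a schedule with makespan at most $\max\{\ell+T,d\}+T$.*

*Proof.* Let $k$ attain the maximum in $p$, so that
$$B_j-B_k\le A_{j-1}-A_{k-1}\qquad\text{for all } j. \tag{1}$$
Both machines leave at time $0$ and make two consecutive laps.

- Machine $A$ processes $k,\dots,n$ in its first lap and $1,\dots,k-1$ in its second.
- Machine $B$ processes $k+1,\dots,n$ in its first lap and $1,\dots,k$ in its second. At job $k$ it waits, if necessary, until $A$ has finished that job.

We check that $B$ finishes every job $j\ne k$ no later than $A$ starts it. For $j>k$, the two times are $t_j+B_j-B_k$ and $t_j+A_{j-1}-A_{k-1}$, so this is exactly (1). For $j<k$, they are
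$$T+t_j+B_n+(B_j-B_k)\qquad\text{and}\qquad T+t_j+A_n+(A_{j-1}-A_{k-1}),$$
and the claim follows from (1) and $B_n\le A_n$.

Machine $A$ returns at time $2T+A_n$. If $B$ does not wait, it returns at time $2T+B_n$. If it waits, it starts its last job $k$ at time $t_k+a_k$, and it returns at time
$$t_k+a_k+b_k+(T-t_k)\le d+T.\qquad ∎$$

**Lemma 4.3 (Detour).** *There is a schedule with makespan at most $2\bar R-d$.*

*Proof.* Let $k$ be a job with $d_k=d$.

- Machine $A$ leaves at time $0$, takes a shortest path to $v_k$, processes $k$, and takes a shortest path back. At time $s_A=\max\{r_k+a_k,\ B_n-b_k\}$ it starts a lap in which it processes all other jobs.
- Machine $B$ starts at time $0$ with a lap in which it processes all jobs except $k$. At time $s_B=\max\{T+B_n-b_k,\ a_k\}$ it leaves $o$ again, takes a shortest path to $v_k$, processes $k$, and takes a shortest path back.

For $j\ne k$, machine $B$ finishes job $j$ by time $t_j+B_n-b_k\le s_A+t_j$, and $A$ does not start it earlier than that. Machine $A$ finishes job $k$ at time $\delta(o,v_k)+a_k$, and $B$ starts it at time $s_B+\delta(o,v_k)$, which is no earlier. The schedule is therefore feasible.

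The return times of $A$ and $B$ satisfy
$$s_A+T+A_n-a_k\le\max\{\ell+T+r_k,\ 2\ell+T-d\}$$
and
$$s_B+r_k+b_k\le\max\{\ell+T+r_k,\ d+r_k\}.$$
By Definition 2.2, we have $\ell+T\le\bar R$ and $r_k\le\bar R-d$. In particular $\ell\le\bar R$ and $d\le\bar R$. Each of the three terms on the right is thus at most $2\bar R-d$. ∎

### 4.2 The Tight Bound

**Theorem 3 (restated).** *Every two-machine instance on a directed or undirected network satisfies $\mathrm{OPT}\le\bar R+\min\{T,\bar R/3,\bar R-T\}$. Given a shortest tour, a schedule meeting this bound can be computed in linear time.*

*Proof.* We build the schedules of Lemmas 4.1–4.3 and return the best one. Given the tour and the distances to and from the depot, this requires only prefix sums and maxima, so it takes linear time.

Since $\ell\le\bar R-T$, the convoy schedule has makespan at most $\bar R+(\bar R-T)$. Since $d\le\bar R$, the rotation schedule has makespan at most $\bar R+T$. It remains to prove the bound $\frac43\bar R$.

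- If $T\le\bar R/3$, the rotation schedule meets it.
- If $d\ge\frac23\bar R$, the detour schedule meets it.
- Otherwise $\ell\le\bar R-T<\frac23\bar R$ and $d<\frac23\bar R$. The convoy schedule then has makespan at most $\bar R+\frac12\cdot\frac23\bar R=\frac43\bar R$. ∎

Together, Theorems 1 and 3 show that the two-machine gap is exactly $4/3$. On directed networks, the other two terms of Theorem 3 are tight as well.

**Theorem 4 (restated).** *For every $\theta\in(0,1)$ there is a two-machine instance on a four-node directed network with $\bar R=1$, $T=\theta$ and $\mathrm{OPT}\ge1+\min\{\theta,1/3,1-\theta\}$.*

*Proof.* Let $e=\min\{\theta,1/3,1-\theta\}$ and $w=(1-\theta-e)/2\ge0$. Take the directed cycle $o\to u\to z\to v\to o$ with arcs of length $\theta/4$, and add the arcs $o\to z$ and $z\to o$, each of length $e/2$. The job at $z$ has two operations of length $e$. The jobs at $u$ and $v$ have two operations of length $w$.

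A closed walk from $o$ is a sequence of *rounds*. Each round consists of a leg from $o$ to $z$ and a leg back. A leg through $u$ or $v$ has length $\theta/2$, and every leg has length at least $e/2$. A tour needs a leg through $u$ and a leg through $v$. Hence the only tour with one round is the four-cycle, of length $\theta$, and every other tour has length at least $\theta+e$. In particular, $T=\theta$.

We have $\ell=2w+e=1-\theta$, so $\ell+T=1$. The job at $z$ has $d_j+r_j=3e\le1$. The other two jobs have $d_j+r_j\le2w+\theta\le1$. Thus $\bar R=1$.

Consider any schedule, possibly preemptive. If some route has at least two rounds, that machine returns no earlier than $\ell+\theta+e=1+e$.

Otherwise each machine completes its operation at $u$ before visiting $z$, and performs its operation at $v$ afterwards. Work at $z$ starts no earlier than $\theta/2+w$ and takes at least $2e$ time units. The last machine to leave $z$ needs another $\theta/2+w$. The makespan is therefore at least $\theta+2w+2e=1+e$. ∎

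## 5 Conclusion

We have shown that the optimal makespan of a two-machine routing open shop lies in $[\bar R,\frac43\bar R]$, and that this interval cannot be shortened, even for undirected networks with preemption and proportionate jobs. A guarantee better than $4/3$ on arbitrary networks must therefore be measured against a stronger benchmark than $\bar R$.

Several questions remain. Is the ratio $5/4$ of Theorem 2 the worst case on undirected cycles? What is the undirected counterpart of the curve in Theorem 4? Finally, Theorem 1 gives a lower bound of $7/5$ for three machines, compared with the gap of $4/3$ without travel. What is the exact gap in that case?
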